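\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}

\title{A short derivation of algebraically degenerate para-K\"ahler Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Four-dimensional para-K\"ahler Einstein spaces with an expanding congruence of self-dual null strings are studied. A short proof is given of Chudecki's theorem, which describes the generic family of such spaces by an explicit metric with four arbitrary functions of two variables. Coordinates are obtained from a single connection form, and the field equations then reduce to the integration of a quadratic polynomial. The proof covers both holomorphic metrics and smooth neutral metrics.

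\section{Introduction}

Para-K\"ahler Einstein (pKE) spaces of dimension four are of interest because of their relation to twistor distributions. Bor, Makhmali and Nurowski \cite{BMN} studied this relation, found all the metrics of real type [D], and showed that analytic metrics of type [II] depend on four functions of two variables. The general metric was then found explicitly by Chudecki. His main result \cite[Theorem 4.2]{ChII} concerns Einstein spaces of the types
\[
\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,++]\}.
\]
This notation comes from \cite{ChI} and is explained in Definition \ref{def}.

The derivation in \cite{ChII} is the only one known to us. It starts from the normal form of a weak hyperheavenly metric \cite{CP} and the formulas for its connection and curvature. Two systems of null string equations are solved, two consistency conditions between the solutions are analyzed, and then the Ricci tensor is computed component by component.

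We give a direct proof which needs none of these steps. It rests on two observations.
\begin{enumerate}
\item[(i)] Algebraic degeneracy allows one connection form to be scaled to $-dq$. The first structure equations then supply three more coordinates, in which the metric has three unknown coefficients.
\item[(ii)] The Einstein equations form one equation between 2-forms, $d\Gamma=-\Lambda\omega$. In these coordinates it is solved by inspection. It gives one of the coefficients, and the other two follow by integrating a quadratic polynomial.
\end{enumerate}

Several ingredients are borrowed. Defining a coordinate by a connection form is the device of Debney, Kerr and Schild \cite{DKS} for algebraically special spacetimes. Lemma \ref{ricci} is the para-K\"ahler version of the standard formula for the Ricci form \cite[Chapter 2]{Besse}. Adapted coframes of our kind are used in \cite{BMN}. Our variables $u$, $v$ correspond to $z$, $1/w$ of \cite{ChII}, where the cubic polynomial (\ref{PV}) also appears, as an outcome of the curvature computation.

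Section \ref{sec2} expresses the hypotheses in terms of connection forms. Section \ref{sec3} proves Chudecki's theorem together with its converse (Theorem \ref{main}). Section \ref{sec4}, which is not needed for the main theorem, applies the same argument to the other Einstein family of \cite{ChII}.

We work in a sufficiently small neighborhood of a point, and ``nonzero'' means nonvanishing there. All objects are holomorphic in the complex case and real smooth in the neutral case.

\section{Para-K\"ahler Einstein spaces with self-dual null strings}
\label{sec2}

\subsection{Structure of the spaces}

We write $g=ds^2$ and use the conventions
\begin{gather*}
\alpha\beta=\tfrac12(\alpha\otimes\beta+\beta\otimes\alpha),\qquad
\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha,\\
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
\Ric(X,Y)=\tr\big(Z\mapsto R(Z,X)Y\big).
\end{gather*}
The Einstein equations read $\Ric=\Lambda g$. In \cite{ChII} the Ricci tensor has the opposite sign and the curvature scalar is $-4\Lambda$, so $\Lambda$ has the same meaning there.

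We use one standard fact about dimension four (see \cite[Section 2.1]{BMN}). In an Einstein space the curvature operator, a symmetric endomorphism of 2-forms, preserves self-dual (SD) and anti-self-dual (ASD) forms. It acts on them as $W^{\pm}+\frac{\Lambda}{3}\,\mathrm{id}$, where the traceless operators $W^{\pm}$ are the two halves of the Weyl tensor.

A \emph{congruence of null strings} is an integrable, totally null distribution of rank 2. It is \emph{nonexpanding} if it is parallel and \emph{expanding} otherwise. Totally null planes of opposite duality intersect in a line.

\begin{definition}[\cite{ChI,ChII}]
\label{def}
A complex or neutral 4-dimensional space $(\mathcal M,ds^2)$ has the type $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,++]\}$ if
\begin{enumerate}
\item[(i)] it carries two complementary nonexpanding ASD congruences of null strings $L_1$, $L_2$, and $W^-$ is of type $[\mathrm D]$ ($[\mathrm D_r]$ in the neutral case);
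\item[(ii)] it carries an expanding SD congruence of null strings $\D$, whose generating spinor $m^A$ satisfies
\begin{equation}
\label{deg}
C_{ABCD}\,m^Am^Bm^C=0,
\end{equation}
where $C_{ABCD}$ is the spinor of $W^+$;
\item[(iii)] both congruences of null geodesics $\I_1=\D\cap L_1$ and $\I_2=\D\cap L_2$ have nonzero expansion and nonzero twist.
\end{enumerate}
If instead the expansion and twist of $\I_2$ vanish identically, the last symbol is $[++,--]$.
\end{definition}

\subsection{The connection}

Let $\alpha$ and $\beta$ be 1-forms metrically dual to generators of $\I_1$ and $\I_2$. They are orthogonal, and $g$ pairs $L_1$ with $L_2$ nondegenerately. Hence they can be completed to a coframe such that
\begin{equation}
\label{tetrad}
\tfrac12ds^2=\alpha\nu-\beta\mu,\quad
L_1=\ker(\alpha,\mu),\quad L_2=\ker(\beta,\nu),\quad \D=\ker(\alpha,\beta).
\end{equation}
Since $L_1$, $L_2$ and $g$ are parallel, there are 1-forms $\varphi,\psi,\tau,\kappa$ with
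\begin{equation}
\label{conn}
\begin{aligned}
\nabla\alpha&=\varphi\otimes\alpha+\tau\otimes\mu,&\qquad
\nabla\mu&=\kappa\otimes\alpha-\psi\otimes\mu,\\
\nabla\beta&=\psi\otimes\beta+\tau\otimes\nu,&
\nabla\nu&=\kappa\otimes\beta-\varphi\otimes\nu.
\end{aligned}
\end{equation}
Replacing $\nabla$ by $d$ and $\otimes$ by $\wedge$ gives the first structure equations. For nonzero functions $f$ and $h$ we may rescale
\begin{equation}
\label{scale}
(\alpha,\beta,\mu,\nu)\to(f\alpha,\ h\beta,\ \mu/h,\ \nu/f),\qquad \tau\to fh\,\tau .
\end{equation}
Put $\omega:=\alpha\wedge\nu+\beta\wedge\mu$ and $\Gamma:=\varphi-\psi$. Then (\ref{conn}) gives
\begin{equation}
\label{vol}
d(\alpha\wedge\mu)=\Gamma\wedge\alpha\wedge\mu,\qquad
d(\beta\wedge\nu)=-\Gamma\wedge\beta\wedge\nu .
\end{equation}
The next two lemmas hold for every coframe (\ref{tetrad}) with parallel $L_1$ and $L_2$.

\begin{lemma}
\label{ricci}
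The equation $\Ric=\Lambda g$ is equivalent to
\begin{equation}
\label{einstein}
d\Gamma=-\Lambda\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y,Z\in L_2$. Since $L_2$ is parallel and null, $g(R(\cdot,\cdot)Y,Z)=0$. Thus $R(Y,Z)=0$ by pair symmetry, and the first Bianchi identity gives $R(Z,X)Y=R(Y,X)Z$ for every $X$. The map whose trace is $\Ric(X,Y)$ takes values in $L_2$, so the trace can be taken over $L_2$. By (\ref{conn}), the line bundle $\det L_2$ has connection form $-\Gamma$. Therefore
\[
\Ric(X,Y)=\tr\big(R(Y,X)|_{L_2}\big)=d\Gamma(X,Y),
\]
while $g(X,Y)=-\omega(X,Y)$. For $Y\in L_1$ both signs are reversed.
\end{proof}

\begin{lemma}
\label{dict}
Assume $\Ric=\Lambda g$. Then
\begin{enumerate}
\item[(a)] $W^-$ is of type $[\mathrm D]$ ($[\mathrm D_r]$) if and only if $\Lambda\neq0$.
\item[(b)] $\D$ is integrable if and only if $\tau=a\alpha+b\beta$ for some functions $a$, $b$. In that case $\D$ is expanding if and only if $\tau\ne0$. The expansion and twist of $\I_1$ equal $b$ up to nonzero factors, and those of $\I_2$ equal $a$ up to nonzero factors.
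\item[(c)] Condition (\ref{deg}) holds if and only if, for some function $c$,
\begin{equation}
\label{dtau}
d\tau-(\varphi+\psi)\wedge\tau=c\,\alpha\wedge\beta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the previous proof, the curvature operator annihilates the null ASD forms $\alpha\wedge\mu$ and $\beta\wedge\nu$. So it preserves their orthogonal complement among ASD forms, which is spanned by $\omega$. As $W^-$ is traceless, in this basis $W^-=\frac{\Lambda}{3}\operatorname{diag}(-1,-1,2)$.

(b) By (\ref{conn}), the Frobenius conditions for $\D$ are $\tau\wedge\mu\wedge\alpha\wedge\beta=\tau\wedge\nu\wedge\alpha\wedge\beta=0$, and $\D$ is parallel exactly when $\tau=0$. Up to normalization, the expansion and twist of $\I_1$ are the trace and the skew part of $\nabla\alpha$ on the screen space $\ker\alpha/\I_1$. On this space the metric is $-2\beta\mu$ and $\nabla\alpha=b\,\beta\otimes\mu$. Likewise $\nabla\beta=a\,\alpha\otimes\nu$ on $\ker\beta/\I_2$.

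(c) Condition (\ref{deg}) says that $C_{ABCD}m^Cm^D$ is a multiple of $m_Am_B$, the spinor of $\alpha\wedge\beta$. Equivalently, $\alpha\wedge\beta$ is an eigenform of $W^+$, that is, of the curvature operator. The image of $\alpha\wedge\beta$ under the curvature operator is $\pm g(R(\cdot,\cdot)\alpha,\beta)$. By (\ref{conn}), this is the left side of (\ref{dtau}) up to sign.
\end{proof}

\section{Spaces of the types $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,++]\}$}
\label{sec3}

From now on, $\equiv$ denotes equality of 1-forms modulo $\alpha$ and $\beta$.

\subsection{The coordinates}

\begin{lemma}
\label{coord}
In an Einstein space of the type $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,++]\}$ there are coordinates $(q,p,u,v)$ with $u\ne v$ such that, after a rescaling (\ref{scale}),
\begin{equation}
\label{ab}
\alpha=dp+u\,dq,\quad \beta=dp+v\,dq,\quad \mu\equiv du,\quad \nu\equiv dv,\quad \Gamma\equiv0 .
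\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{dict}(b), $\alpha\wedge\tau$ and $\beta\wedge\tau$ are nonzero multiples of $\alpha\wedge\beta$. Rescale $\beta$ to make them equal. The wedge product of (\ref{dtau}) with $\tau$ is $\tau\wedge d\tau=0$. By the Frobenius theorem, $\tau=-f^{-2}dq$ for some functions $f$ and $q$ (in the real case the sign is adjusted by $q\to-q$). After the rescaling (\ref{scale}) with $h=f$ we have
\[
\tau=-dq,\qquad \eta:=\alpha\wedge dq=\beta\wedge dq\neq0 ,
\]
and the structure equations give
\begin{equation}
\label{dab}
d\alpha=\varphi\wedge\alpha+\mu\wedge dq,\qquad d\beta=\psi\wedge\beta+\nu\wedge dq .
\end{equation}
Consequently
\begin{equation}
\label{deta}
d\eta=\varphi\wedge\eta=\psi\wedge\eta .
\end{equation}
But the wedge product of (\ref{dtau}) with $\alpha$ is $(\varphi+\psi)\wedge\eta=0$. So all three terms of (\ref{deta}) vanish, and in particular $\Gamma\equiv0$.

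The function $q$ is a first integral of $\D$. If $r$ is an independent one, then $\eta=k\,dr\wedge dq$, and $d\eta=0$ gives $k=k(q,r)$. With $p:=\int k\,dr$ we get $\eta=dp\wedge dq$. Hence $\alpha=dp+u\,dq$ and $\beta=dp+v\,dq$ for some functions $u\neq v$.

Finally, wedge the two equations (\ref{dab}) with $\alpha$ and $\beta$, respectively. This gives $(du-\mu)\wedge\eta=(dv-\nu)\wedge\eta=0$. Thus $\mu\equiv du$ and $\nu\equiv dv$, which also shows that $dq,dp,du,dv$ are independent.
\end{proof}

By (\ref{ab}) there are functions $F,G,H_1,H_2$ such that
\begin{equation}
\label{mn}
\mu=du-\frac{H_1\alpha+F\beta}{v-u},\qquad \nu=dv+\frac{G\alpha+H_2\beta}{v-u}.
\end{equation}
With $H:=H_1+H_2$, the metric is
\begin{equation}
\label{FGH}
\tfrac12ds^2=\alpha\,dv-\beta\,du+\frac{G\alpha^2+H\alpha\beta+F\beta^2}{v-u}.
\end{equation}
The form $\vartheta:=(u+v)\,dp+uv\,dq$ satisfies $d\vartheta=dv\wedge\alpha+du\wedge\beta$. Since $\alpha\wedge\beta=(v-u)\eta$, we find
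\begin{equation}
\label{forms}
\alpha\wedge\mu=\alpha\wedge du-F\eta,\qquad
\beta\wedge\nu=\beta\wedge dv-G\eta,\qquad
\omega=H\eta-d\vartheta .
\end{equation}

\subsection{The field equations}

\begin{lemma}
\label{solve}
Let $\Lambda\ne0$, and let $\alpha,\beta,\mu,\nu,\Gamma$ be any 1-forms satisfying (\ref{ab}) and (\ref{mn}). Then (\ref{vol}) and (\ref{einstein}) hold if and only if there are functions $A,B,C,M$ of $(q,p)$ such that
\begin{gather}
\label{Gamma}
\Gamma=\Lambda\vartheta-2B\,dp+C\,dq,\\
\label{sol}
F=P(u)+V,\qquad G=A-P(v)+V,\qquad H=-2V,
\end{gather}
where
\begin{equation}
\label{PV}
P(t):=-\frac{\Lambda}{3}t^3+Bt^2+Ct+M,\qquad V:=\frac{2B_q+C_p}{2\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma\equiv\vartheta\equiv0$, formula (\ref{Gamma}) defines functions $B$ and $C$ of four variables. By (\ref{forms}), equation (\ref{einstein}) reads
\[
d(-2B\,dp+C\,dq)=-\Lambda H\,dp\wedge dq .
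\]
This says exactly that $B$ and $C$ do not depend on $u,v$ and that $H=-2V$.

From (\ref{Gamma}) we get $\Gamma\wedge\alpha=-P'(u)\,\eta$ and $\Gamma\wedge\beta=-P'(v)\,\eta$, where $P'(t)=-\Lambda t^2+2Bt+C$. The forms $\alpha\wedge du$, $\beta\wedge dv$ and $\eta$ are closed. So by (\ref{forms}), equations (\ref{vol}) read
\[
dF\equiv P'(u)\,du,\qquad dG\equiv-P'(v)\,dv .
\]
Their general solution is (\ref{sol}), with $M(q,p)$ and $A(q,p)$ as the constants of integration.
\end{proof}

\subsection{The metric}

\begin{theorem}[{Chudecki \cite[Theorem 4.2]{ChII}}]
\label{main}
Every complex or neutral Einstein space of the type $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,++]\}$ has cosmological constant $\Lambda\neq0$ and admits local coordinates $(q,p,x,y)$ in which
\begin{equation}
\label{metric}
\tfrac12ds^2=x^{-2}\big(dq\,dy-dp\,dx+\mathcal A\,dp^2-2\mathcal Q\,dq\,dp+\mathcal B\,dq^2\big),
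\end{equation}
where
\begin{align*}
\mathcal A&=Ax^3-Cx^2-Bx(1-2y)+\frac{\Lambda}{3}(1-3y+3y^2),\\
\mathcal Q&=Ax^2y-By(1-y)-Mx^2+\frac{\Lambda}{3}\,\frac{y(1-y)(1-2y)}{x},\\
\mathcal B&=Axy^2-Cy(1-y)+Mx(1-2y)+\frac{\Lambda}{3}\,\frac{y^2(1-y)^2}{x^2}+\frac{2B_q+C_p}{2\Lambda}\,x,
\end{align*}
and $A,B,C,M$ are holomorphic (real smooth) functions of $(q,p)$. Conversely, for arbitrary such functions and any constant $\Lambda\ne0$, the metric (\ref{metric}) satisfies $\Ric=\Lambda g$ and is of this type.
\end{theorem}

\begin{proof}
By Lemma \ref{dict}(a), $\Lambda\neq0$. Lemmas \ref{ricci}, \ref{coord} and \ref{solve} give (\ref{FGH}) with coefficients (\ref{sol}). Since $\beta-\alpha=(v-u)\,dq$, this is
\begin{equation}
\label{compact}
\tfrac12ds^2=\alpha\,dv-\beta\,du+\frac{P(u)\beta^2-P(v)\alpha^2+A\alpha^2}{v-u}+V(v-u)\,dq^2 .
\end{equation}
Put $x:=1/(v-u)$ and $y:=-u/(v-u)$, so that $u=-y/x$ and $v=(1-y)/x$. Multiply (\ref{compact}) by $x^2$. The first two terms give $dq\,dy-dp\,dx$ and the last gives $Vx\,dq^2$. In the remaining term the coefficients of $A$, $M$, $C$, $B$ and $\Lambda/3$ are, in this order,
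\begin{align*}
x^3\alpha^2&=x^3dp^2-2x^2y\,dq\,dp+xy^2dq^2,\\
x^3(\beta^2-\alpha^2)&=2x^2dq\,dp+x(1-2y)\,dq^2,\\
x^3(u\beta^2-v\alpha^2)&=-x^2dp^2-y(1-y)\,dq^2,\\
x^3(u^2\beta^2-v^2\alpha^2)&=-x(1-2y)\,dp^2+2y(1-y)\,dq\,dp,\\
x^3(v^3\alpha^2-u^3\beta^2)&=(1-3y+3y^2)\,dp^2-\frac{2y(1-y)(1-2y)}{x}\,dq\,dp+\frac{y^2(1-y)^2}{x^2}\,dq^2 .
\end{align*}
This proves (\ref{metric}).

For the converse, define the coframe and $\Gamma$ by (\ref{ab}), (\ref{mn}), (\ref{Gamma}) and (\ref{sol}), with $H_1=0$. Define $L_1,L_2,\D$ by (\ref{tetrad}). By Lemma \ref{solve}, equations (\ref{vol}) and (\ref{einstein}) hold, so $L_1,L_2$ are integrable and $d\omega=0$. For sections $Y,Z$ of $L_i$ the Koszul formula then gives $2g(\nabla_XY,Z)=\pm d\omega(X,Y,Z)=0$. Hence $L_i=L_i^{\perp}$ is parallel and (\ref{conn}) holds. Equations (\ref{vol}) determine $\Gamma$ uniquely, so $\Gamma=\varphi-\psi$, and $\Ric=\Lambda g$ by Lemma \ref{ricci}.

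Comparing $d\alpha=du\wedge dq$ and $d\beta=dv\wedge dq$ with (\ref{conn}), we obtain
\[
(\tau+dq)\wedge\alpha\wedge\mu=(\tau+dq)\wedge\beta\wedge\nu=0 .
\]
Thus $\tau=-dq=x\alpha-x\beta$. Now (\ref{deta}) applies and gives $\varphi\equiv\psi\equiv0$, so (\ref{dtau}) holds. By Lemma \ref{dict}, all the conditions of Definition \ref{def} are satisfied.
\end{proof}

\section{Spaces of the types $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,--]\}$}
\label{sec4}

When $\I_2$ has no twist, the same argument works with $\beta=v\,dq$.

\begin{theorem}[{Chudecki \cite[Theorem 3.4]{ChII}}]
Every complex or neutral Einstein space of the type $\{[\mathrm{deg}]^{e}\otimes[\mathrm{D}]^{nn},[++,--]\}$ admits local coordinates $(q,p,x,y)$ in which
\begin{equation}
\label{metric2}
\tfrac12ds^2=x^{-2}\Big\{dq\,dy-dp\,dx+\Big(Ax^3+\frac{\Lambda}{3}\Big)\alpha^2-\frac{M_p}{\Lambda}x^2\alpha\,dq+(Nx-My)\,dq^2\Big\},
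\end{equation}
where $\alpha=dp-(y/x)\,dq$, $\Lambda\ne0$, and $A,M,N$ are functions of $(q,p)$.
\end{theorem}

\begin{proof}
By Lemma \ref{dict}, $\Lambda\ne0$, $\tau=b\beta\neq0$ and $\tau\wedge d\tau=0$. So $\tau$ and $\beta$ are multiples of some $dq$. Let $p$ be any first integral of $\D$ independent of $q$. Rescaling first $\alpha$ and then $\beta$, we arrange that
\[
\alpha=dp+u\,dq,\qquad \tau=-dq,\qquad \beta=v\,dq .
\]
For $\eta:=dp\wedge dq=\alpha\wedge dq$, equations (\ref{dab}) and (\ref{dtau}) give $\varphi\wedge\eta=d\eta=0$ and $(\varphi+\psi)\wedge\eta=0$. Hence $\varphi\equiv\psi\equiv0$, and (\ref{dab}) gives $\mu\equiv du$ and $\nu\equiv dv$. Formulas (\ref{mn})--(\ref{forms}) therefore hold with denominator $v$ in place of $v-u$ and with $\vartheta:=v\alpha$.

As in Lemma \ref{solve}, equation (\ref{einstein}) gives $\Gamma=\Lambda\vartheta-2B\,dp+M\,dq$, where $B$ and $M$ depend only on $(q,p)$. A change $p\to p'(q,p)$ amounts to the rescaling (\ref{scale}) with $f=1/h=p'_p$. It preserves $\vartheta$ and adds $2\,df/f$ to $\Gamma$. Choosing $f_p=Bf$, we make $B=0$.

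Now $\Gamma\wedge\alpha=-M\eta$ and $\Gamma\wedge\beta=\Lambda v^2\eta$, so (\ref{einstein}) and (\ref{vol}) yield
\[
H=-\frac{M_p}{\Lambda},\qquad F=Mu+N,\qquad G=\frac{\Lambda}{3}v^3+A .
\]
The substitution $u=-y/x$, $v=1/x$ gives (\ref{metric2}).
\end{proof}

\section{Concluding remarks}

The proof shows where the arbitrary functions come from (Table \ref{tab}). Some are the components of $\Gamma-\Lambda\vartheta$, which is a 1-form on the space of SD null strings. The other two are constants of integration.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Subtype & Metric & Components of $\Gamma-\Lambda\vartheta$ & Constants of integration\\ \hline\hline
$[++,++]$ & (\ref{metric}) & $B$, $C$ & $A$, $M$\\ \hline
$[++,--]$ & (\ref{metric2}) & $M$ & $A$, $N$\\ \hline
\end{tabular}
\caption{Origin of the functions of two variables in the pKE metrics.}
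\label{tab}
\end{table}

The argument is short because the Einstein condition is used at the start, in (\ref{dtau}), to choose the coordinates. For the same reason it does not cover the non-Einstein metrics which are also found in \cite{ChII}.

\end{document}
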